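\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbf D}
\newcommand{\w}{\mathrm w}
\newcommand{\de}{\partial_\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ent}{Ent}

\title[Quantum--classical correspondence in trace norm]{Quantum--classical correspondence in trace norm:\\ square-root error growth and all-time estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Lindblad evolution of a coherent state with the quantization of the corresponding Fokker--Planck evolution. For coupling strength $\gamma$, earlier estimates contain an error $t h^{1/2}\gamma^{-3/2}$. We show that in trace norm $t$ can be replaced by $t^{1/2}$, which squares the guaranteed time of correspondence to $\gamma^3/h$. The estimate covers weak coupling down to $\gamma=h^{1/3-\eta}$, and allows friction when $\gamma\le1$. For real jump functions and $\gamma\ge1$, we bound the error by the square root of the classical entropy production. For a class of confining Schr\"odinger operators with linear jump functions, we then prove that the two evolutions stay $O(h^{1/2}|\log h|^{1/2})$ apart for all time.
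\end{abstract}

\maketitle

\section{Introduction}

The state of a quantum system in contact with a memoryless environment is a density matrix $A(t)$ on $L^2(\R^n)$. It solves the Lindblad equation $\partial_tA=\mathcal LA$ \cite{GKS,Lin}, where
\begin{equation}\label{eq:L}
\mathcal LA=\frac ih[P,A]+\frac\gamma h\sum_{j=1}^J\Big(L_jAL_j^*-\tfrac12L_j^*L_jA-\tfrac12AL_j^*L_j\Big).
\end{equation}
Here $P$ is the Hamiltonian, the $L_j$ are jump operators, and $\gamma$ is the coupling strength. As $h\to0$, the Weyl symbol of $A(t)$ formally obeys a Fokker--Planck equation with diffusion of size $\gamma h$. When $\gamma=0$, this approximation is in general valid only up to the Ehrenfest time $t\sim|\log h|$.

Hern\'andez--Ranard--Riedel \cite{HRR1,HRR2} proved that the approximation lasts much longer when $\gamma\gg h^{1/3}$. They compare both evolutions with an auxiliary mixture of Gaussians, with error $th^{1/2}\gamma^{-3/2}$ for $\gamma\le1$. Galkowski--Zworski \cite{GZ} gave a direct comparison in Hilbert--Schmidt norm. Li \cite{Li} gave a direct comparison in trace norm for self-adjoint jump operators and $1\le\gamma\le h^{-1}$, with error
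\begin{equation}\label{eq:Li}
C\big(h^{1/2}+h\gamma+t(h^{1/2}\gamma^{-3/2}+h\gamma^{-1})\big),\qquad t\ge1.
\end{equation}
More recently, Smith \cite{Sm} obtained the trace norm bound $Cth^{1/2}$ at fixed $\gamma$ for a degenerate diffusion, and \cite{HRR3} showed that the exponent in the threshold $\gamma\sim h^{1/3}$ cannot be improved.

All of these upper bounds add up the errors made at different times, so they grow at least linearly in $t$. We show that these errors largely cancel. In general they accumulate no faster than a random walk, and for a class of confined systems the total remains small forever.

\subsection{Assumptions on the evolution}
We write $z=(x,\xi)\in\R^{2n}$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The semiclassical Weyl quantization of $q$ is $q^\w$, and its Hamilton vector field is $H_q=\Omega\nabla q$, where $\Omega=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Let $P=p^\w$ and $L_j=\ell_j^\w$, where $\ell_j=\ell_{j1}+i\ell_{j2}$ and $p,\ell_{j1},\ell_{j2}$ are real. We assume the symbol bounds of \cite{Li}:
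\begin{equation}\label{eq:symb}
|\partial^\alpha p|\le C_\alpha\quad(|\alpha|\ge2),\qquad|\partial^\alpha\ell_j|\le C_\alpha\langle z\rangle^{1-|\alpha|}\quad(|\alpha|\ge0).
\end{equation}
The associated Fokker--Planck operator is
\begin{equation}\label{eq:Q}
\begin{gathered}
Qa=-\nabla\cdot(va)+\epsilon^2\nabla\cdot(\D\nabla a),\qquad\epsilon^2=\gamma h/2,\\
v=-H_p+\gamma\sum_j(\ell_{j2}H_{\ell_{j1}}-\ell_{j1}H_{\ell_{j2}}),\qquad\D=\sum_{j,k}H_{\ell_{jk}}H_{\ell_{jk}}^T.
\end{gathered}
\end{equation}
The second term of $v$ is the friction. As in \cite{HRR2,GZ,Li}, we assume that
\begin{equation}\label{eq:ell}
\D(z)\ge cI\quad\text{for some }c>0.
\end{equation}
For $0<h\le1$ and a fixed $\eta>0$, we consider two regimes:
\begin{itemize}
\item[(S)] strong coupling: $1\le\gamma\le h^{-1}$, and the $\ell_j$ are real;
\item[(W)] weak coupling: $h^{1/3-\eta}\le\gamma\le1$, and the $\ell_j$ may be complex.
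\end{itemize}
We denote by $e^{t\mathcal L}$ the semigroup constructed by Davies \cite{Dav}; see \cite[\S1.1]{GZ} for its applicability here. It is a strongly continuous, positivity preserving contraction semigroup on self-adjoint trace class operators. Its generator is given by \eqref{eq:L} on operators whose kernels are Schwartz functions.

\subsection{Propagation of coherent states}
We normalize quantization by
\[
\Op(f):=(2\pi h)^nf^\w,\qquad\text{so that}\qquad\tr\Op(f)=\int f.
\]
Let $g_{z,\sigma}$ be the Gaussian probability density with mean $z$ and covariance $\sigma$. Then $\Op(g_{z_0,hI/2})$ is the projection onto the standard coherent state at $z_0$. Put
\begin{equation}\label{eq:data}
a_0=g_{z_0,hI/2},\qquad a(t)=e^{tQ}a_0,\qquad A(t)=e^{t\mathcal L}\Op(a_0).
\end{equation}

\begin{theorem}\label{thm:sqrt}
Assume \eqref{eq:symb}, \eqref{eq:ell}, and either \textup{(S)} or \textup{(W)}. Then for $0\le t\le\gamma^3/h$,
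\[
\|A(t)-\Op(a(t))\|_{\tr}\le Ch^{1/2}\big(1+\gamma^{-3/2}(1+t)^{1/2}\big),
\]
where $C$ is independent of $h$, $\gamma$, $t$ and $z_0$.
\end{theorem}

\begin{theorem}\label{thm:conf}
Assume \eqref{eq:symb}, \eqref{eq:ell} and \textup{(S)}. Suppose that $p\ge c|z|^2-C$ and that $z_0$ lies in a fixed bounded set. Then
\[
\|A(t)-\Op(a(t))\|_{\tr}\le Ch^{1/2}\big(1+\gamma^{-3/2}|\log h|^{1/2}\big)
\]
holds in each of the following cases.
\begin{itemize}
\item[(a)] For $0\le t\le h^{-N}$, where $N$ is arbitrary and $C$ depends on $N$.
\item[(b)] For all $t\ge0$, if the $\ell_j$ are linear and $p=|\xi|^2+V(x)$, where $|\partial^\alpha V|\le C\langle x\rangle^{-\nu}$ for $|\alpha|=3$ and some $\nu\in(0,1]$.
\end{itemize}
\end{theorem}

\begin{Remarks}
1. Theorem~\ref{thm:sqrt} gives correspondence for $t\ll\gamma^3/h$, the square of the time given by \eqref{eq:Li}. It removes the term $h\gamma$, so it remains useful up to $\gamma=h^{-1}$. It also gives a direct trace norm comparison for weak coupling and for friction, which \cite{Li} does not treat; such a comparison is raised as a question in \cite[\S1.2]{HRR2}. By convexity, the estimate extends to all mixtures of coherent states. In regime (S), more general data are covered by Theorem~\ref{thm:general}.

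\noindent
2. Theorem~\ref{thm:conf}(b) applies to any smooth compactly supported perturbation of a harmonic potential, and makes no assumption of mixing or integrability. Since $\tr\Op(a(t))=1$ for all $t$, its conclusion does not come from decay of the two operators. The possibility of an infinite correspondence time is discussed in \cite[\S1.2]{HRR2}.

\noindent
3. We do not prove that the factors $t^{1/2}$ and $|\log h|^{1/2}$ are optimal, and we do not treat the degenerate diffusion of \cite{Sm}. The hypotheses on $\ell_j$ in \cite{HRR2} are weaker than \eqref{eq:symb}. For $h^{1/3}\le\gamma<h^{1/3-\eta}$ we obtain square-root growth only in the weaker sense of \cite{HRR2}; see \S\ref{sec:weak}.

\noindent
4. The source of the cancellation is that the quantum correction to $Q$ is a divergence. For two classical diffusions with different drifts, a square-root bound follows from Girsanov's theorem or from relative entropy; see \cite{BRS}. Here the perturbation has order three or more, and the perturbed evolution does not preserve positivity of symbols. In regime (W) we use mixtures of Gaussians with bounded squeezing, an idea due to \cite{HRR1,HRR2}, and expand as for Hagedorn wave packets \cite{Hag}. The new step is to turn the corrections into a martingale weight on the mixture. In regime (S) we estimate the evolved observable in a norm weighted by $a(t)$, in the spirit of carr\'e du champ arguments \cite{BGL}.
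\end{Remarks}

\section{Symbols and quantization}

From now on $d=2n$, and
\[
\delta:=h^2\epsilon^{-3}=2^{3/2}h^{1/2}\gamma^{-3/2},\qquad\de:=\epsilon\partial_z.
\]
In both regimes $h^2\le\delta\le C$ and $h/\epsilon\le Ch^{1/3}$. Constants never depend on $h$, $\gamma$ or $t$. We may assume that $h$ is small, since otherwise the theorems follow from Lemma~\ref{lem:trace} and \eqref{eq:global}. Densities and test functions are real and belong to the Schwartz space $\mathscr S$.

Fix $0\le\chi\in C_c^\infty(\R^d)$ whose integer translates sum to one. For a scale $\lambda>0$ and $k\in\mathbb Z$, put $\chi_j(z)=\chi(z/\lambda-j)$ and
\[
\|f\|_{k,\lambda}=\lambda^d\sum_{j\in\mathbb Z^d}\|(\chi_jf)(\lambda\,\cdot)\|_{H^k},\qquad|b|_{k,\lambda}=\sup_{j\in\mathbb Z^d}\|(\chi_jb)(\lambda\,\cdot)\|_{H^k}.
\]
We omit $\lambda$ when $\lambda=\epsilon$. Up to constants, $\|\cdot\|_{-k,\lambda}$ and $|\cdot|_{k,\lambda}$ are dual norms for the pairing $\langle f,b\rangle=\int fb$. Fix a large integer $m$ depending only on $n$. By Sobolev embedding, $\|f\|_{-m,\lambda}\le C\|f\|_{L^1}$, and for $k\ge0$,
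\begin{equation}\label{eq:sob}
c\sum_{|\alpha|\le k}\|(\lambda\partial)^\alpha f\|_{L^1}\le\|f\|_{k,\lambda}\le C\sum_{|\alpha|\le k+m}\|(\lambda\partial)^\alpha f\|_{L^1}.
\end{equation}
Moreover, for all $k\in\mathbb Z$ and all $z'\in\R^d$,
\begin{equation}\label{eq:loc}
\|f\|_{k,\lambda}\le C\lambda^d\|\langle w\rangle^{d+1}f(z'+\lambda w)\|_{H^k_w}.
\end{equation}
If $f$ is supported within distance $C\lambda$ of $z'$, the reverse inequality also holds, with any power of $\langle w\rangle$.

\begin{lemma}\label{lem:trace}
We have $\|\Op(f)\|_{\tr}\le Ch^{-m}\|f\|_m$. If $\lambda\ge h^{1/2}/2$, and in particular if $\lambda=\epsilon$ in regime \textup{(S)}, then
\[
c\|f\|_{-m,\lambda}\le\|\Op(f)\|_{\tr}\le C\|f\|_{m,\lambda}.
\]
\end{lemma}
\begin{proof}
We use two standard estimates, \cite[Theorem 9.3]{DS} (rescaled as in \cite[\S2]{Li}) and \cite[Theorem 4.23]{Zw}. For some $m_0=m_0(n)$,
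\[
\|\Op(f)\|_{\tr}\le C\sum_{|\alpha|\le d+1}\|(h^{1/2}\partial)^\alpha f\|_{L^1},\qquad\|b^\w\|\le C\sum_{|\alpha|\le m_0}\|(h^{1/2}\partial)^\alpha b\|_{L^\infty}.
\]
The first gives the upper bounds. The second gives $\|b^\w\|\le C|b|_{m,\lambda}$, and the lower bound follows from $\langle f,b\rangle=\tr(\Op(f)b^\w)$.
\end{proof}

Define $\mathcal Q$ by $\mathcal L\Op(f)=\Op(\mathcal Qf)$. For $u\in C^1([0,t];\mathscr S)$, Duhamel's formula and contractivity give
\begin{equation}\label{eq:duh}
\|e^{t\mathcal L}\Op(u(0))-\Op(u(t))\|_{\tr}\le\int_0^t\|\Op((\partial_s-\mathcal Q)u(s))\|_{\tr}\,ds.
\end{equation}
Let $\mathscr D$ be the class of real differential operators $\sum c_\alpha\de^\alpha$ of bounded order whose coefficients have all $z$-derivatives bounded, uniformly in $h$ and $\gamma$. We write $\de\mathscr D$ and $\de\mathscr D\de$ for finite sums of products with a component of $\de$ in the indicated places.

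\begin{lemma}\label{lem:exp}
\textup{(a)} If the $\ell_j$ are real and $h\le\lambda\le3$, then
\[
\|(\mathcal Q-Q)f\|_{m,\lambda}\le Ch^2(\lambda^{-3}+\epsilon^2\lambda^{-4})\|f\|_{m+6,\lambda}.
\]
\textup{(b)} For each $N$ there are $M$ and a decomposition $\mathcal Q=Q+E+R$ in which $E$ has order at most $M$ and
\[
E\in\delta\,\de\mathscr D,\qquad\|Rf\|_m\le Ch^N\|f\|_M.
\]
If the $\ell_j$ are real, then $E\in\delta\,\de\mathscr D\de$.
\end{lemma}
\begin{proof}
1. Put
\[
q_\pm f(z)=(2\pi)^{-d}\iint e^{i(z-z')\cdot\zeta}q\big(z\pm\tfrac h2\Omega\zeta\big)f(z')\,dz'\,d\zeta.
\]
The Weyl composition formula says that $q^\w\Op(f)=\Op(q_-f)$ and $\Op(f)q^\w=\Op(q_+f)$. Let $\mathcal C_q=\frac ih(q_--q_+)$ and $\mathcal A_q=\frac12(q_-+q_+)$. Substituting $L_j=\ell_{j1}^\w+i\ell_{j2}^\w$ in \eqref{eq:L} gives
\begin{equation}\label{eq:QQ}
\mathcal Q=\mathcal C_p+\epsilon^2\sum_{j,k}\mathcal C_{\ell_{jk}}^2-\gamma\sum_j\big(\mathcal C_{\ell_{j1}}\mathcal A_{\ell_{j2}}-\mathcal C_{\ell_{j2}}\mathcal A_{\ell_{j1}}\big).
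\end{equation}
Taylor expansion in $\zeta$ gives $\mathcal C_q\sim\sum h^{2j}\mathcal C_q^j$ and $\mathcal A_q\sim\sum h^{2j}\mathcal A_q^j$, with $\mathcal C_q^0=H_q$ and $\mathcal A_q^0=q$. Here $\mathcal C_q^j$ and $\mathcal A_q^j$ are real multiples of
\begin{equation}\label{eq:moyal}
\sum_{i_1,\dots,i_k}(\partial_{i_1}\cdots\partial_{i_k}q)\,(\Omega\partial)_{i_1}\cdots(\Omega\partial)_{i_k},
\end{equation}
with $k=2j+1$ and $k=2j$ respectively. Keeping only the leading terms in \eqref{eq:QQ} gives $Q$.

2. The Taylor remainder of order $k$ in $q_\pm$ is $h^k\sum_{|\alpha|=k}\varrho_\alpha(z,hD_z)\partial^\alpha$. The symbol $\varrho_\alpha(z,\zeta)$ is an average, over $0\le\theta\le1$, of $k$-th derivatives of $q$ at $z\pm\frac\theta2\Omega\zeta$. Suppose that the derivatives of $q$ of order at least $k$ are $O(\langle z\rangle^s)$, with $s\in\{0,-1\}$. We claim that for $h\le\lambda\le3$,
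\begin{equation}\label{eq:rem}
\|\varrho_\alpha(z,hD_z)f\|_{l,\lambda}\le C\|\langle z\rangle^sf\|_{l+1,\lambda}.
\end{equation}
By the partition of unity, we may assume that $f$ is supported within $C\lambda$ of a point $z'$. In the variable $w=(z-z')/\lambda$, the symbol is $\varrho_\alpha(z'+\lambda w,h\zeta/\lambda)$. It is $O(\langle z'\rangle^s\langle w\rangle\langle\zeta\rangle)$ together with all derivatives in $(w,\zeta)$. Its quantization therefore maps $\langle w\rangle^{-d-2}H^{l+1}$ to $\langle w\rangle^{-d-1}H^l$ with norm $O(\langle z'\rangle^s)$, and \eqref{eq:loc} proves the claim.

Part (a) follows from the cases $k=1,3$ of \eqref{eq:rem} and the identity
\[
\mathcal C_\ell^2-H_\ell^2=(\mathcal C_\ell-H_\ell)\mathcal C_\ell+H_\ell(\mathcal C_\ell-H_\ell).
\]

3. For (b), truncate each expansion in \eqref{eq:QQ} at a large order $k$, and let $Q+E$ be the resulting differential operator. By \eqref{eq:rem}, each term of $R$ gains a factor $(h/\epsilon)^k\le Ch^{k/3}$ and loses at most a fixed power of $h$. In a product $\mathcal C_\ell\mathcal A_{\ell'}$, the linear growth of $\ell'$ is offset by the decay of the remainder of $\mathcal C_\ell$, which is the case $s=-1$. This proves the bound on $R$.

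All coefficients in $E$ have bounded derivatives of every order, by \eqref{eq:symb}. Written in terms of $\de$, the three parts of \eqref{eq:QQ} contribute terms with prefactors
\[
\delta(h/\epsilon)^{2j-2},\qquad\epsilon\delta(h/\epsilon)^{2j-2},\qquad\gamma\delta(h/\epsilon)^{2j-2},\qquad j\ge1.
\]
Terms of the third kind occur only when $\gamma\le1$. Since $\sum_i\partial_i(\Omega\partial)_i=0$, each factor $(\Omega\partial)_i$ in \eqref{eq:moyal} can be moved to the left of the coefficient. Hence every term of $E$ can be written with a derivative on the far left. If the $\ell_j$ are real, only the first two parts occur, and we can also leave a derivative on the far right.
\end{proof}

\section{Classical estimates}

In both regimes, $\nabla v$ and $\D$ are uniformly bounded together with all their derivatives. The semigroup $e^{tQ}$ and its transpose preserve $\mathscr S$. The semigroup $e^{tQ}$ also preserves positivity and mass, so it contracts $L^1$.

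\subsection{Smoothing}
Estimates of the following kind were proved in $L^2$ in \cite{GZ}, and in $L^1$ for divergence-free $v$ in \cite{Li}. As in \cite{Li} we follow the flow of $v$, but we use energy estimates in place of a heat parametrix.

\begin{lemma}\label{lem:smooth}
Let $0<\lambda\le3\epsilon$, $k,k'\in\mathbb Z$, $s\in\R$ and $0\le t\le2\lambda^2/\epsilon^2$. Then
\[
\|\langle z\rangle^se^{tQ}f\|_{k,\lambda}\le C\|\langle z\rangle^sf\|_{k',\lambda}
\]
if either $k'=k$, or $t\ge c\lambda^2/\epsilon^2$ for a fixed $c>0$.
\end{lemma}
\begin{proof}
We may assume that $f$ is supported within $C\lambda$ of a point $z_0$. Let $\dot z_t=v(z_t)$, and put $u(\tau,w)=(e^{tQ}f)(z_t+\lambda w)$, where $t=\lambda^2\tau/\epsilon^2$. Then
\[
\partial_\tau u=\nabla\cdot(\D(z_t+\lambda w)\nabla u)-\nabla\cdot(\tilde vu),\qquad\tilde v=\lambda\epsilon^{-2}\big(v(z_t+\lambda w)-v(z_t)\big).
\]
We have $|\tilde v|\le C|w|$, and all derivatives of $\tilde v$ of positive order are bounded. Thus $U=\langle w\rangle^Lu$ solves the same equation up to lower order terms with uniformly bounded smooth coefficients. Differentiating and integrating by parts, we obtain
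\[
\partial_\tau\|U\|_{H^k}^2+c\|U\|_{H^{k+1}}^2\le C\|U\|_{H^k}^2,\qquad k\ge0.
\]
Hence the propagator for $U$ is bounded on $H^k$, and it gains one derivative over any time interval of fixed positive length. The transposed equation has the same form, so both properties extend to negative $k$. Subdividing the time interval gains any number of derivatives.

Finally, $\langle z_t+\lambda w\rangle^s\le C\langle z_0\rangle^s\langle w\rangle^{|s|}$, and similarly for the derivatives of this weight. The lemma follows from \eqref{eq:loc} by taking $L$ large.
\end{proof}

Together with $L^1$ contractivity, the lemma gives, for $k\ge0$,
\begin{equation}\label{eq:global}
\|e^{tQ}f\|_k\le C_k\|f\|_k\quad(t\ge0),\qquad\|e^{tQ}f\|_k\le C_k\|f\|_{L^1}\quad(t\ge1).
\end{equation}

\subsection{Entropy and confinement}
In this subsection we assume (S), so that $v=-H_p$ is divergence free. For a probability density $f$, let $\Ent(f)=-\int f\log f$. If $a(t)\in\mathscr S$ is a probability solution of $\partial_ta=Qa$, then
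\begin{equation}\label{eq:ent}
\Ent(a(t_2))-\Ent(a(t_1))=\int_{t_1}^{t_2}\!\!\int\frac{\epsilon^2\,\nabla a\cdot\D\nabla a}{a}\ \ge\ c\int_{t_1}^{t_2}\!\!\int\frac{|\de a|^2}{a}.
\end{equation}
To justify this, differentiate $\int[(a+\theta)\log(a+\theta)-\theta\log\theta]$ in time and let $\theta\downarrow0$.

Now let $a(t)$ be as in Theorem~\ref{thm:conf}. By \eqref{eq:symb}, the function $Q^*p=\epsilon^2\nabla\cdot(\D\nabla p)$ is bounded, so $\int pa(t)\le C(1+t)$. Gaussians maximize entropy for a given second moment, and $\Ent(a_0)=n\log(\pi eh)$. Therefore
\begin{equation}\label{eq:mom}
\int\langle z\rangle^2a(t)\le C(1+t),\qquad\Ent(a(t))-\Ent(a_0)\le n\log\frac{C(1+t)}h.
\end{equation}

The next lemma is needed only for Theorem~\ref{thm:conf}(b). It says that at late times little of the dissipation occurs where $V$ is far from quadratic. We write $X\lesssim Y$ for $X\le Ch^{-C}Y$.

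\begin{lemma}\label{lem:late}
Under the hypotheses of Theorem~\ref{thm:conf}\textup{(b)}, there is $\mu\in(0,1]$ such that for every $k\ge1$ and all $T\ge C_k$,
\begin{align}
\|\nabla^{k-1}a(T)\|_{L^2}^2+\int_T^\infty\|\nabla^ka\|_{L^2}^2\,dt&\lesssim T^{-n},\label{eq:late1}\\
\int_T^{4T}\|\langle x\rangle^{-2\nu}\nabla a\|_{L^2}^2\,dt&\lesssim T^{-n-\mu}.\label{eq:late2}
\end{align}
\end{lemma}
\begin{proof}
1. The drift does not enter the $L^2$ energy identity, so Nash's argument \cite{Na} gives $\|a(t)\|_{L^\infty}\le C(\epsilon^2t)^{-n}$. Thus $\|a(t)\|_{L^2}^2\lesssim t^{-n}$, and the energy identity gives \eqref{eq:late1} for $k=1$. Since $\D$ is constant,
\[
\partial_t\|\nabla^ka\|_{L^2}^2+c\epsilon^2\|\nabla^{k+1}a\|_{L^2}^2\le C\sum_{j=1}^k\|\nabla^ja\|_{L^2}^2.
\]
If \eqref{eq:late1} holds up to order $k$, there is $T'\in[T/2,T]$ with $\|\nabla^ka(T')\|_{L^2}^2\lesssim T^{-n}$. Integrating from $T'$ proves the case $k+1$.

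2. Let $\mathsf e=(p+C)^{1/2}$, with $C$ so large that $\mathsf e\simeq\langle z\rangle$. Then $H_p\mathsf e=0$ and $|\nabla\mathsf e|\le C$. We use the bounded Morawetz-type multiplier $G=x\cdot\xi/(\langle x\rangle\mathsf e)$. It satisfies
\[
H_pG\ge\mathsf e^{-1}\big(2|\xi|^2\langle x\rangle^{-3}-C\langle x\rangle\big)\ge c\langle z\rangle\langle x\rangle^{-3}-C.
\]
Also,
\[
\partial_t\int G|\nabla a|^2=-\int(H_pG)|\nabla a|^2+O\big(\|\nabla a\|_{L^2}^2+\|\nabla^3a\|_{L^2}^2\big).
\]
Integrating in time and using \eqref{eq:late1}, we obtain
\begin{equation}\label{eq:mor}
\int_T^{4T}\!\!\int\langle z\rangle\langle x\rangle^{-3}|\nabla a|^2\lesssim T^{-n}.
\end{equation}

3. For low energies we use the hole-filling technique \cite{Wi}. For $\rho$ larger than a fixed constant, set
\[
\Phi(\rho)=\epsilon^2\int_T^{4T}\!\!\int_{\mathsf e\le\rho}|\nabla a|^2.
\]
Let $\psi\ge0$ be a smooth function of $\mathsf e/\rho$ that equals $1$ for $\mathsf e\le\rho$ and $0$ for $\mathsf e\ge2\rho$. Let $\bar a(t)=\int\psi a/\int\psi$. Since $H_p\psi=0$,
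\[
\tfrac12\partial_t\int\psi(a-\bar a)^2=-\epsilon^2\int\psi\,\nabla a\cdot\D\nabla a-\epsilon^2\int(a-\bar a)\nabla\psi\cdot\D\nabla a.
\]
Choose a ball of radius $O(\rho)$ that contains $\operatorname{supp}\psi$. It lies in $\{\mathsf e\le C_1\rho\}$ for a fixed $C_1\ge2$. Poincar\'e's inequality on this ball, together with $|\nabla\psi|\le C/\rho$, gives
\[
\Phi(\rho)\le C\,\Phi(C_1\rho)^{1/2}\big(\Phi(C_1\rho)-\Phi(\rho)\big)^{1/2}+C\rho^{2n}\|a(T)\|_{L^\infty}^2.
\]
By Young's inequality and rearrangement,
\[
\Phi(\rho)\le\vartheta\,\Phi(C_1\rho)+C\rho^{2n}\|a(T)\|_{L^\infty}^2,
\]
where $\vartheta<1$ is independent of $h$. Iterating from $\rho=T^{1/8}$ up to $T^{1/4}$ gives $\Phi(T^{1/8})\lesssim T^{-n-\mu_0}+T^{-3n/2}$ for some $\mu_0>0$.

4. Distinguishing the cases $\langle x\rangle\ge T^{1/32}$ and $\langle x\rangle<T^{1/32}$, we have
\[
\langle x\rangle^{-4\nu}\le\mathbf 1_{\{\mathsf e\le T^{1/8}\}}+T^{-\nu/8}+CT^{-1/32}\langle z\rangle\langle x\rangle^{-3}.
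\]
Step 3, \eqref{eq:late1} and \eqref{eq:mor} now give \eqref{eq:late2}.
\end{proof}

\section{Parametrices over one time step}

\subsection{Weak coupling}
In this subsection we assume (W) and put $r=h/\epsilon$. Then
\[
\epsilon\le r\le\delta=r^2/\epsilon,\qquad r\le Ch^{1/3},\qquad\delta\le Ch^{3\eta/2}.
\]
For a small constant $\kappa\in(0,\frac12]$, let $\mathcal K$ be the set of real symmetric matrices $\sigma$ such that
\[
0<\sigma\le r^2I,\qquad\sigma+i\kappa h\Omega\ge0.
\]
It contains $hI/2$. For $\sigma>0$, the second condition is equivalent to
\begin{equation}\label{eq:unc}
\sigma\ge\kappa^2h^2\,\Omega\sigma^{-1}\Omega^T,
\end{equation}
because both say that $\|\kappa h\,\sigma^{-1/2}\Omega\sigma^{-1/2}\|\le1$. In particular, $\sigma\ge\kappa^2\epsilon^2I$ on $\mathcal K$.

Given $\omega=(z_0,\sigma_0)\in\R^d\times\mathcal K$, let $F_s$ be the Jacobian of $v$ at $z_s$, and solve
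\[
\dot z_s=v(z_s),\qquad\dot\sigma_s=F_s\sigma_s+\sigma_sF_s^T+2\epsilon^2\D(z_s).
\]
The next lemma splits the evolved covariance into an admissible part and a part that will serve as classical noise.

\begin{lemma}\label{lem:cov}
If $\kappa$ is small enough, then for $0\le s\le2$,
\[
c\epsilon^2I\le\sigma_s\le Cr^2I,\qquad\sigma_s+i\kappa h\Omega\ge0.
\]
For $1\le s\le2$ we can write $\sigma_s=\sigma'+\Gamma$, where $\sigma'\in\mathcal K$ and $\Gamma>0$ depend continuously on $\omega$, and
\begin{equation}\label{eq:Gamma}
\|\epsilon\Gamma^{-1/2}\|+\|r^{-1}\sigma_s\Gamma^{-1/2}\|\le C.
\end{equation}
\end{lemma}
\begin{proof}
Let $\dot\Psi_s=F_s\Psi_s$ with $\Psi_0=I$. Then $\sigma_s=\Psi_s\sigma_0\Psi_s^T+\Sigma_s$, where $c_0s\epsilon^2I\le\Sigma_s\le C\epsilon^2I$. This gives the first pair of bounds. Only the friction contributes to $F_s\Omega+\Omega F_s^T$, so $\|\Psi_s\Omega\Psi_s^T-\Omega\|\le C_0s\gamma$. Since $\gamma h=2\epsilon^2$,
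\[
\sigma_s+i\kappa h\Omega\ge\Psi_s(\sigma_0+i\kappa h\Omega)\Psi_s^T+(c_0-2\kappa C_0)s\epsilon^2I.
\]
Choose $\kappa$ so that $c_0-2\kappa C_0>2\kappa^2$. Then for $s\ge1$ the matrix $\tau=\sigma_s-2\kappa^2\epsilon^2I$ is positive and satisfies \eqref{eq:unc}. Define
\[
\sigma'=\phi(\tau),\qquad\phi(y)=\frac{y+\kappa^2\epsilon^2}{1+y/r^2}=r^2-\frac{r^2-\kappa^2\epsilon^2}{1+y/r^2}.
\]
On $(0,\infty)$ the function $\phi$ is operator monotone and takes values in $(0,r^2)$. It also satisfies $\phi(\kappa^2h^2/y)=\kappa^2h^2/\phi(y)$. Since $\Omega$ is orthogonal, applying $\phi$ to \eqref{eq:unc} for $\tau$ gives \eqref{eq:unc} for $\sigma'$. Hence $\sigma'\in\mathcal K$.

Finally, $\tau\le Cr^2I$ implies $\phi(\tau)\ge c\tau$, so
\[
\Gamma=\sigma_s-\sigma'=\kappa^2\epsilon^2I+r^{-2}\tau\phi(\tau)\ge c(\epsilon^2I+r^{-2}\sigma_s^2).
\]
This proves \eqref{eq:Gamma}.
\end{proof}

\begin{proposition}\label{prop:step}
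Fix $N$, and let $\omega\in\R^d\times\mathcal K$. Then $\|\Op(g_\omega)\|_{\tr}\le C$, and
\begin{equation}\label{eq:short}
\|e^{s\mathcal L}\Op(g_\omega)-\Op(e^{sQ}g_\omega)\|_{\tr}\le C\delta,\qquad0\le s\le1.
\end{equation}
For $1\le s\le2$, let $\zeta$ be a standard normal vector and put $\omega'=(z_s+\Gamma^{1/2}\zeta,\sigma')$. There are real polynomials $Y^0(\omega,\zeta)$ and $Y^1(\omega,\zeta)$ in $\zeta$, continuous in $\omega$, with
\[
\E Y^\theta=0,\qquad\E(Y^\theta)^2\le C\qquad(\theta=0,1),
\]
such that the functions $u^\theta=\E[(1+\delta Y^\theta)g_{\omega'}]$ satisfy
\begin{equation}\label{eq:step}
\|e^{sQ}g_\omega-u^0\|_m+\|e^{s\mathcal L}\Op(g_\omega)-\Op(u^1)\|_{\tr}\le Ch^N.
\end{equation}
\end{proposition}
\begin{proof}
1. Put $g_s=g_{z_s,\sigma_s}$ and $y=(z-z_s)/r$. We write $f\in\mathcal P_s$ if $f=\Pi(y,\de)g_s$, where $\Pi$ is a real noncommutative polynomial whose degree and coefficients are bounded uniformly in $h,\gamma,\omega,s$.

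By Lemma~\ref{lem:cov}, the matrices $r^{-1}\sigma_s^{1/2}$ and $\epsilon\sigma_s^{-1/2}$ are bounded. Thus each $f\in\mathcal P_s$ is a bounded linear combination of the functions $(\sigma_s^{1/2}\partial)^\alpha g_s$. We claim that for all $k\ge0$,
\begin{equation}\label{eq:P}
\|\langle y\rangle^kf\|_k\le C_k,\qquad\|\Op(f)\|_{\tr}\le C.
\end{equation}
The first bound follows from \eqref{eq:sob}. For the second, write
\[
(\sigma_s^{1/2}\partial)^\alpha g_s=\big((\sigma_s^{1/2}\partial)^\alpha g_{0,\sigma_s/2}\big)*g_{z_s,\sigma_s/2}.
\]
By Williamson's normal form and Lemma~\ref{lem:cov}, $\sigma_s\ge\kappa hSS^T$ for some symplectic matrix $S$. So $f$ is the convolution of $g_{0,\kappa hSS^T/2}$ with a measure of bounded total variation. Translations and linear symplectic maps act on Weyl quantizations by unitary conjugation. The claim therefore reduces to $\|\Op(g_{0,\kappa hI/2})\|_{\tr}\le C$, which follows from Lemma~\ref{lem:trace}.

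2. The Gaussian $g_s$ solves $\partial_sg=Q_s^0g$, where
\[
Q_s^0f=-\nabla\cdot\big((v(z_s)+F_s(z-z_s))f\big)+\epsilon^2\nabla\cdot(\D(z_s)\nabla f).
\]
Let $U(s,s')$ be the propagator of this equation. Direct computation gives
\[
[Q_s^0-\partial_s,\de]=F_s^T\de,\qquad[Q_s^0-\partial_s,y]=-F_sy+2(\epsilon/r)\D(z_s)\de.
\]
Hence $U(s,s')$ intertwines each component of $(y,\de)$ at time $s'$ with a bounded linear combination of these components at time $s$. It follows that $U(s,s')$ maps $\mathcal P_{s'}$ to $\mathcal P_s$.

3. Take $E$ and $R$ from Lemma~\ref{lem:exp}(b), with $N+m$ in place of $N$. For $\theta\in\{0,1\}$, expand the coefficients of $Q+\theta E$, written in divergence form, at $z_s$ to a high order $k$. A drift term of degree $j\ge2$ has prefactor $r^j/\epsilon\le\delta$. A diffusion term of degree $j\ge1$ has prefactor $r^j\le\delta$. Thus
\[
Q+\theta E=Q_s^0+\delta V_s+V_s',
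\]
where $V_s=\de\cdot\Pi_s(y,\de)$ and $\Pi_s$ is a vector of polynomials with bounded coefficients. The coefficients of $V'_s$, viewed as a polynomial in $\de$, are $O(\epsilon^{-1}r^k\langle y\rangle^k)$ together with their $\de$-derivatives. For large $k$, \eqref{eq:P} gives $\|V_s'f\|_m\le Ch^{N+m}$ for $f\in\mathcal P_s$.

Define
\[
u_0(s)=g_s,\qquad u_j(s)=\int_0^sU(s,s')V_{s'}u_{j-1}(s')\,ds',\qquad u^\theta(s)=\sum_{j=0}^K\delta^ju_j(s).
\]
Then $u_j(s)\in\mathcal P_s$. Since $V_s$ is a divergence, $\int u_j(s)=0$ for $j\ge1$. Moreover,
\begin{equation}\label{eq:defect}
(\partial_s-Q-\theta E)u^\theta=-\delta^{K+1}V_su_K-V_s'u^\theta.
\end{equation}
For large $K$, both this defect and $Ru^1$ are $O(h^{N+m})$ in $\|\cdot\|_m$. By \eqref{eq:global}, \eqref{eq:duh} and Lemma~\ref{lem:trace}, the functions $u^\theta(s)$ satisfy \eqref{eq:step} for all $0\le s\le2$. Since $u^1-u^0\in\delta\mathcal P_s$, taking $N\ge m+2$ and using \eqref{eq:P} gives \eqref{eq:short}.

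4. Let $s\ge1$ and put $\tilde\partial=r^{-1}\sigma_s\partial$. We have $yg_s=-\tilde\partial g_s$, and the commutators of $y$ with $\de$ and $\tilde\partial$ are bounded constants. Moving every $y$ to the right, we can write any element of $\mathcal P_s$ as a bounded polynomial in $(\de,\tilde\partial)$ applied to $g_s$. By \eqref{eq:Gamma},
\[
u^\theta(s)=g_s+\delta\sum_\alpha c_\alpha^\theta(\Gamma^{1/2}\partial)^\alpha g_s,\qquad|c_\alpha^\theta|\le C,
\]
with a bounded number of terms. Here $c_0^\theta=0$, because $\int u^\theta=1$. Now $g_s=\E g_{\omega'}$, and Gaussian integration by parts gives
\[
(\Gamma^{1/2}\partial)^\alpha g_s=(-1)^{|\alpha|}\E[\mathrm{He}_\alpha(\zeta)g_{\omega'}],
\]
where $\mathrm{He}_\alpha$ is the Hermite polynomial. It has mean zero for $\alpha\ne0$. We take $Y^\theta=\sum_\alpha(-1)^{|\alpha|}c_\alpha^\theta\mathrm{He}_\alpha$.
\end{proof}

\subsection{Strong coupling}\label{sec:T}
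Now assume (S), so that $\delta\le Ch^{1/2}$. Fix an integer $N_0\ge1$, and put $N=N_0+2$ and $K=2N$. With $E$ from Lemma~\ref{lem:exp}(b), define
\[
\mathcal T_0(s)=e^{sQ},\qquad\mathcal T_k(s)=\int_0^se^{(s-s')Q}E\,\mathcal T_{k-1}(s')\,ds',\qquad\mathcal T(s)=\sum_{k=0}^K\mathcal T_k(s),
\]
and write $\mathcal T=\mathcal T(1)$. The operator $\mathcal T_k(s)$ is the integral of $e^{s_0Q}E\cdots Ee^{s_kQ}$ over the simplex $s_0+\dots+s_k=s$. Consequently
\begin{equation}\label{eq:Teq}
\partial_s\mathcal T(s)=(Q+E)\mathcal T(s)-E\mathcal T_K(s)=\mathcal T(s)(Q+E)-\mathcal T_K(s)E.
\end{equation}
Lemma~\ref{lem:smooth} gives, for all $l,l'\in\mathbb Z$ and $0\le s\le1$,
\begin{equation}\label{eq:Tk}
\|\mathcal T_k(s)f\|_l\le C\delta^k\|f\|_{l+kM},\qquad\|\mathcal T_k(1)f\|_l\le C\delta^k\|f\|_{l'}.
\end{equation}
The second bound holds because some $s_i$ is at least $1/(k+1)$.

\begin{lemma}\label{lem:T}
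For $1\le j\le2h^{-N_0}$ and all $l,l'\in\mathbb Z$, we have $\|\mathcal T^jf\|_l\le C\|f\|_{l'}$. Moreover, for a fixed large $M'$,
\[
\|e^{j\mathcal L}\Op(f)-\Op(\mathcal T^jf)\|_{\tr}\le Ch^2\|f\|_{M'}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:duh}, \eqref{eq:Teq} and \eqref{eq:Tk}, the error over one step is at most $Ch^N\|f\|_{M'}$, for some $M'\ge m$. Let $\mu_j=\max_{0\le i\le j}\|\Op(\mathcal T^if)\|_{\tr}$. For $i\ge1$, \eqref{eq:Tk} and Lemma~\ref{lem:trace} give
\[
\|\mathcal T^if\|_{M'}\le C\|\mathcal T^{i-1}f\|_{-m}\le C\mu_{i-1}.
\]
Telescoping and using contractivity of $e^{t\mathcal L}$, we find
\[
\|e^{j\mathcal L}\Op(f)-\Op(\mathcal T^jf)\|_{\tr}\le Cjh^N(\|f\|_{M'}+\mu_{j-1}).
\]
Since $jh^N\le2h^2$, induction gives $\mu_j\le C\|f\|_{M'}$ for small $h$. This proves the second claim. It also gives $\|\mathcal T^jf\|_{-m}\le C\|f\|_{M'}$. The first claim follows by applying \eqref{eq:Tk} to the first and last factors of $\mathcal T^j$.
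\end{proof}

\section{Classical--quantum correspondence}

\subsection{Trace norm estimate for weak coupling}\label{sec:weak}
\begin{proof}[Proof of Theorem~\ref{thm:sqrt} in regime \textup{(W)}]
For $t\le1$ the result is \eqref{eq:short}. Otherwise write $t=ks$, with $k\in\mathbb N$ and $1\le s\le2$. Then $k\le\gamma^3/h=8\delta^{-2}$, and in particular $k\le h^{-1}$.

Let $\zeta_1,\zeta_2,\dots$ be independent standard normal vectors. Start from $\omega_0=(z_0,hI/2)$, and let $\omega_j$ be the point $\omega'$ of Proposition~\ref{prop:step} determined by $\omega_{j-1}$ and $\zeta_j$. Define
\[
X_j^\theta=\prod_{i=1}^j\big(1+\delta Y^\theta(\omega_{i-1},\zeta_i)\big),\qquad f_j^\theta=\E[X_j^\theta g_{\omega_j}].
\]
The process $X_j^\theta$ is a martingale with mean one, and $\E(X_j^\theta)^2\le(1+C\delta^2)^j$. Hence for $j\le k$,
\begin{equation}\label{eq:mart}
\E|X_j^\theta|\le C,\qquad\E|X_j^\theta-1|\le(e^{C\delta^2j}-1)^{1/2}\le C\delta j^{1/2}.
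\end{equation}
Multiply the differences in \eqref{eq:step}, taken at $\omega_j$, by $X_j^\theta$ and average. This gives
\[
\|e^{sQ}f_j^0-f_{j+1}^0\|_m+\|e^{s\mathcal L}\Op(f_j^1)-\Op(f_{j+1}^1)\|_{\tr}\le Ch^N.
\]
We sum these errors using \eqref{eq:global} and contractivity of $e^{t\mathcal L}$. With $N=m+3$, Lemma~\ref{lem:trace} gives
\[
\|\Op(a(t)-f_k^0)\|_{\tr}+\|A(t)-\Op(f_k^1)\|_{\tr}\le Ckh^{N-m}\le Ch^2\le C\delta.
\]
The functions $f_k^0$ and $f_k^1$ are averages over the same chain, with different weights. By \eqref{eq:mart} and the bound on $\Op(g_\omega)$,
\[
\|\Op(f_k^1-f_k^0)\|_{\tr}\le C\,\E|X_k^1-X_k^0|\le C\delta t^{1/2}.\qedhere
\]
\end{proof}

\begin{Remark}
The condition $\eta>0$ was used only to make $\delta^{K+1}$ negligible in \eqref{eq:defect}. For any $h^{1/3}\le\gamma\le1$ we may take $K=1$ instead. By \eqref{eq:P}, the defect is then $O(\delta^2)$, both in $L^1$ and, after quantization, in trace norm. For $1\le t\le\gamma^3/h$, contractivity of the two semigroups gives
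\[
\|a(t)-f_k^0\|_{L^1}+\|A(t)-\Op(f_k^1)\|_{\tr}\le C\delta^2t\le C\delta t^{1/2}.
\]
Together with \eqref{eq:mart}, this shows that for every bounded $b$ with $b^\w$ bounded,
\[
\Big|\tr(A(t)b^\w)-\int a(t)b\Big|\le Ch^{1/2}\gamma^{-3/2}t^{1/2}\big(\|b^\w\|+\|b\|_{L^\infty}\big).
\]
This is the observable estimate of \cite{HRR2}, with $t^{1/2}$ in place of $t$.
\end{Remark}

\subsection{Trace norm estimate for strong coupling}
We prove a more general statement. Its hypothesis on $a_0$ is that of the class $S^{L^1}_{1/2}$ of \cite{Li}, in our normalization.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:symb}, \eqref{eq:ell} and \textup{(S)}. Let $a_0\in\mathscr S$ be real, with $\|(h^{1/2}\partial)^\alpha a_0\|_{L^1}\le C_\alpha$ for all $\alpha$. Put $a(t)=e^{tQ}a_0$ and $A(t)=e^{t\mathcal L}\Op(a_0)$. Then for all $t\ge0$,
\begin{equation}\label{eq:gen1}
\|A(t)-\Op(a(t))\|_{\tr}\le Ch^{1/2}\big(1+\gamma^{-3/2}t^{1/2}\big).
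\end{equation}
If $a_0$ is a probability density, then for every $N_0$ and all $0\le t\le h^{-N_0}$,
\begin{equation}\label{eq:gen2}
\|A(t)-\Op(a(t))\|_{\tr}\le C_{N_0}h^{1/2}\Big(1+\gamma^{-3/2}\big(\Ent(a(t))-\Ent(a_0)\big)^{1/2}\Big).
\end{equation}
\end{theorem}

Theorem~\ref{thm:sqrt} in regime (S) is a special case of \eqref{eq:gen1}. Theorem~\ref{thm:conf}(a) follows from \eqref{eq:gen2} and \eqref{eq:mom}. The main step in the proof is the following proposition.

\begin{proposition}\label{prop:main}
Assume \textup{(S)}. Let $f=e^{t_0Q}f_0$, where $t_0\ge1$ and $f_0\in\mathscr S$ is a probability density. Let $T$ be an integer with $1\le T\le h^{-N_0}$. Put $f(s)=e^{sQ}f$ and
\[
I^2=\int_0^T\!\!\int\frac{|\de f(s)|^2}{f(s)}\,dz\,ds,\qquad\Lambda=\min(T^{1/2},I).
\]
Then
\[
\|e^{(T+1)\mathcal L}\Op(f)-\Op(f(T+1))\|_{\tr}\le C_{N_0}\,\delta(1+\Lambda).
\]
\end{proposition}
\begin{proof}
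1. By \eqref{eq:global}, $\|f(s)\|_k\le C_k$ for all $k$ and $s$. The left side is therefore bounded, so we may assume that $\delta\Lambda\le1$. By Lemmas~\ref{lem:trace} and~\ref{lem:T} and duality, it suffices to prove
\begin{equation}\label{eq:goal}
|\langle\mathcal T^{T+1}f-f(T+1),b\rangle|\le C\delta(1+\Lambda)\qquad\text{whenever }b\in\mathscr S,\ |b|_{-m}\le1.
\end{equation}
Define $\beta$ on $[0,T]$ by
\[
\beta(T)=\mathcal T^*b,\qquad\beta(j-s)=\mathcal T(s)^*\beta(j)\quad(j=1,\dots,T,\ \ 0\le s\le1).
\]
It is continuous and piecewise $C^1$ with values in $\mathscr S$. By Lemma~\ref{lem:T}, \eqref{eq:Teq}, \eqref{eq:Tk} and duality,
\begin{equation}\label{eq:beta}
(\partial_s+Q^*)\beta=-E^*\beta+e,\qquad\|\de^\alpha\beta\|_{L^\infty}\le C_\alpha,\qquad\|\de^\alpha e\|_{L^\infty}\le C_\alpha h^N.
\end{equation}
Recall that $Th^N\le h^2\le\delta$. Also, $\langle(\mathcal T-e^Q)f(T),b\rangle=O(\delta)$ by \eqref{eq:Tk}. Therefore
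\begin{align*}
\langle\mathcal T^{T+1}f-f(T+1),b\rangle&=\langle f,\beta(0)\rangle-\langle f(T),\beta(T)\rangle+O(\delta)\\
&=\int_0^T\langle f(s),E^*\beta(s)\rangle\,ds+O(\delta).
\end{align*}

2. For $k\ge1$, set
\[
Z_k^2=\sum_{1\le|\alpha|\le k}\int_0^T\!\!\int f(s)\,|\de^\alpha\beta(s)|^2\,dz\,ds.
\]
By \eqref{eq:beta}, $Z_k^2\le C_kT$. Recall that $E^*\in\delta\,\de\mathscr D\de$ has order at most $M$. We can apply Cauchy--Schwarz with weight $f(s)$ either directly, or after integrating by parts in the leftmost derivative. The first choice produces a factor $T^{1/2}$ and the second a factor $I$. Since $\beta$ is bounded, we obtain
\begin{equation}\label{eq:CS}
\Big|\int_0^T\langle f(s),E^*\beta\rangle\,ds\Big|\le C\delta\Lambda Z_M,\qquad\Big|\int_0^T\langle f(s)\beta,E^*\beta\rangle\,ds\Big|\le C\delta(\Lambda+Z_1)Z_M.
\end{equation}
It remains to show that $Z_M\le C$.

3. For $u=\de^\alpha\beta$, the equation for $f(s)$ gives
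\begin{equation}\label{eq:cdc}
\partial_s\int f(s)u^2=2\int f(s)\,u\,(\partial_s+Q^*)u+2\int f(s)\,\de u\cdot\D\de u.
\end{equation}
By \eqref{eq:beta}, the integral of the left side over $[0,T]$ is $O(1)$. The terms containing $e$ also contribute $O(1)$. For $\alpha=0$, \eqref{eq:CS} and Young's inequality give
\[
Z_1^2\le C(1+\delta\Lambda Z_M+\delta^2Z_M^2).
\]
Now let $|\alpha|=k\ge1$. The commutator $[Q^*,\de^\alpha]$ is a polynomial in $\de$ with bounded coefficients, whose terms have orders between $1$ and $k+1$. The terms of $\de^\alpha E^*$ have coefficients $O(\delta)$ and orders between $1$ and $k+M$. Summing \eqref{eq:cdc} over $|\alpha|=k$ gives
\[
Z_{k+1}^2\le C(1+Z_k^2+Z_kZ_{k+1}+\delta Z_kZ_{k+M}),
\]
and hence $Z_{k+1}^2\le C(1+Z_k^2+\delta^2Z_{k+M}^2)$. By induction,
\begin{equation}\label{eq:hier}
Z_k^2\le C_k(1+\delta\Lambda Z_M+\delta^2Z_{k+M}^2),\qquad k\ge1.
\end{equation}

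4. Apply \eqref{eq:hier} successively with $k=M,2M,\dots,N_0M$. Since $Z_{(N_0+1)M}^2\le CT$, this gives
\[
Z_M^2\le C(1+\delta\Lambda Z_M+\delta^{2N_0}T).
\]
We have $\delta^{2N_0}T\le C$ and $\delta\Lambda\le1$, so $Z_M\le C$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
1. For $0\le s\le3$, put $\lambda(s)=(h+\epsilon^2s)^{1/2}\le3\epsilon$. Lemma~\ref{lem:smooth} gives $\|a(s)\|_{k,\lambda(s)}\le C_k$. Indeed, if $\epsilon^2s\le h$ we use the case $k'=k$ and the hypothesis on $a_0$. Otherwise we use the smoothing case and $\|a_0\|_{L^1}\le C$. By \eqref{eq:duh} and Lemmas~\ref{lem:trace} and~\ref{lem:exp}(a), for $t\le3$,
\[
\|A(t)-\Op(a(t))\|_{\tr}\le Ch^2\int_0^3(\lambda^{-3}+\epsilon^2\lambda^{-4})\,ds\le C(h^{1/2}\gamma^{-1}+h)\le Ch^{1/2}.
\]

2. For $3<t\le h^{-N_0}$, write $t=t_0+T+1$, with $1\le t_0<2$ and $T\in\mathbb N$. By contractivity, the error made up to time $t_0$ remains $O(h^{1/2})$. If $a_0$ is a probability density, apply Proposition~\ref{prop:main} to $f=a(t_0)$. By \eqref{eq:ent},
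\[
I^2\le C\big(\Ent(a(t))-\Ent(a_0)\big).
\]
This proves \eqref{eq:gen2}, and also \eqref{eq:gen1} in this range of $t$.

A signed $a_0$ is the difference of two nonnegative Schwartz functions of bounded mass. For example, at scale $h^{1/2}$ the function $\sum_j\chi_j\sup_{\operatorname{supp}\chi_j}|a_0|$ is such a majorant of $|a_0|$. Applying the proposition to each of the two gives \eqref{eq:gen1} for $t\le h^{-4}$. For larger $t$ we have $\delta t^{1/2}\ge1$, and \eqref{eq:gen1} holds because both operators have bounded trace norm.
\end{proof}

\subsection{Correspondence for all time}
\begin{proof}[Proof of Theorem~\ref{thm:conf}\textup{(b)}]
We show that the errors made on late dyadic time intervals are summable. As before, $\lesssim$ allows a fixed negative power of $h$.

1. Here $\mathcal Q=\mathcal C_p+\epsilon^2\nabla\cdot\D\nabla$, where $\D$ is constant and $\mathcal C_p$ is skew-symmetric. The equation $\partial_tu=\mathcal Qu$ is solvable in $\mathscr S$. Indeed, each summand generates a semigroup on $\mathscr S$, the first corresponding to conjugation by $e^{itP/h}$. For fixed $h$, commuting with $z^\alpha\partial^{\alpha'}$ shows that both semigroups are bounded by $e^{C_kt}$ in the norm
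\[
\Big(\sum_{|\alpha|+|\alpha'|\le k}\|z^\alpha\partial^{\alpha'}u\|_{L^2}^2\Big)^{1/2}.
\]
The Trotter products are therefore bounded in all these norms, and any limit point is a solution. By \eqref{eq:duh}, its quantization is the Lindblad evolution.

For each $x$, the operator $\mathcal Q-Q$ is a Fourier multiplier in $\xi$, with symbol
\[
\tfrac ih\big(V(x-\tfrac h2\zeta)-V(x+\tfrac h2\zeta)\big)+i\zeta\cdot\nabla V(x)=O\big(h^2|\zeta|^3\langle\zeta\rangle^\nu\langle x\rangle^{-\nu}\big).
\]
By Plancherel's theorem,
\begin{equation}\label{eq:plan}
|\langle(\mathcal Q-Q)a,b\rangle|\le C\|\nabla b\|_{L^2}\,\|\langle x\rangle^{-\nu}\langle D_\xi\rangle^2\nabla_\xi a\|_{L^2}.
\end{equation}

2. By \eqref{eq:late1}, for every large $j$ there is $T_j\in[2^j,2^{j+1}]$ such that $\|\nabla a(T_j)\|_{L^2}^2\lesssim T_j^{-n-1}$. Fix $T=T_j$, and let $u$ solve
\[
\partial_tu=\mathcal Qu,\qquad u(T)=g_{0,hI/2}*a(T).
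\]
The operator $\Op(u(T))$ is a mixture of coherent states. Hence $B(t):=\Op(u(t))$ is nonnegative and has trace at most one. Also,
\[
\|u(T)-a(T)\|_{L^2}^2\le C\|\nabla a(T)\|_{L^2}^2\lesssim T^{-n-1}.
\]
The difference solves $\partial_t(u-a)=\mathcal Q(u-a)+(\mathcal Q-Q)a$. In the energy estimate, the diffusion absorbs the factor $\|\nabla(u-a)\|_{L^2}$ coming from \eqref{eq:plan}. For $T\le t\le4T$ we obtain
\begin{align*}
\|u(t)-a(t)\|_{L^2}^2&\lesssim T^{-n-1}+\int_T^{4T}\|\langle x\rangle^{-\nu}\langle D_\xi\rangle^2\nabla_\xi a\|_{L^2}^2\,ds\\
&\le T^{-n-1}+\int_T^{4T}\|\langle x\rangle^{-2\nu}\nabla_\xi a\|_{L^2}\|\langle D_\xi\rangle^4\nabla_\xi a\|_{L^2}\,ds\lesssim T^{-n-\mu/2},
\end{align*}
by Lemma~\ref{lem:late}. Thus $X:=B(t)-\Op(a(t))$ has Hilbert--Schmidt norm $\|X\|_{\mathrm{HS}}\lesssim T^{-n/2-\mu/4}$.

3. Let $\Pi$ be the spectral projection of $(|z|^2)^\w$ onto $[0,\rho^2]$, and let $\Pi'=1-\Pi$. The rank $\mathsf r$ of $\Pi$ satisfies $\mathsf r\lesssim\rho^{2n}$. The symbol of $(|z|^2)^\w a^\w$ is $|z|^2a$ plus terms of the form $hz\,\partial a$ and $h^2\partial^2a$. By Lemmas~\ref{lem:trace} and~\ref{lem:smooth} and \eqref{eq:mom},
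\[
\|\Pi'\Op(a(t))\|_{\tr}\le C\rho^{-2}\|\langle z\rangle^2a(t)\|_{m+2}\le C\rho^{-2}\|\langle z\rangle^2a(t-1)\|_{L^1}\le C\rho^{-2}T.
\]
Since $B\ge0$ and $\tr X\le0$,
\[
\|\Pi'B\Pi'\|_{\tr}=\tr(\Pi'\Op(a))+\tr X-\tr(\Pi X)\le\|\Pi'\Op(a)\|_{\tr}+\mathsf r^{1/2}\|X\|_{\mathrm{HS}}.
\]
Writing $X=\Pi X+\Pi'X\Pi+\Pi'X\Pi'$, we conclude that
\[
\|X\|_{\tr}\le3\mathsf r^{1/2}\|X\|_{\mathrm{HS}}+2\|\Pi'\Op(a(t))\|_{\tr}.
\]
With $\rho^2=T^{1+\mu/(4n)}$, this gives $\|X\|_{\tr}\lesssim T^{-\mu'}$, where $\mu'=\mu/(8n)$.

4. Apply this bound at times $T_j$ and $t$. Since $T_{j+1}\le4T_j$, contractivity gives
\[
\|e^{(t-T_j)\mathcal L}\Op(a(T_j))-\Op(a(t))\|_{\tr}\le Ch^{-C_2}2^{-\mu'j},\qquad T_j\le t\le T_{j+1},
\]
where $C$ and $C_2$ are independent of $j$ and $h$. Choose $N$ with $\mu'N\ge C_2+1$, and let $j_0$ be the least integer with $2^{j_0}\ge h^{-N}$. Telescoping, we find that for all $t\ge T_{j_0}$,
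\[
\|A(t)-\Op(a(t))\|_{\tr}\le\|A(T_{j_0})-\Op(a(T_{j_0}))\|_{\tr}+Ch.
\]
Since $T_{j_0}\le4h^{-N}$, part (a) of the theorem bounds the right side and also covers all earlier times.
\end{proof}

\end{document}
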